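# Points of bounded degree on curves in a product of curves: doubling Levin's range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a curve over a number field that maps birationally into a product of two curves. Levin gave an inequality under which $C$ has only finitely many points of degree at most $\nu$. We prove a necessary and sufficient condition for finiteness in an asymptotically twice as large range of $\nu$, and show that the factor two is optimal for our statement. The method also gives genus bounds for arbitrary curves with infinitely many points of degree $d$. The Kadets–Vogt bound, of size $3d^2/4$, is replaced by $d(d-1)/2+1$, and by $d^2/4+1$ outside the Debarre–Fahlaoui curves.

## 1. Introduction

Throughout, $k$ is a number field. Curves are smooth, projective and geometrically integral unless stated otherwise. Call a curve $C/k$ a **$\nu$-cover** if it has a nonconstant $k$-morphism of degree at most $\nu$ to $\mathbb P^1_k$ or to an elliptic curve of positive rank over $k$. A $\nu$-cover has infinitely many points of degree at most $\nu$ over $k$.

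We consider the following setting.

**(S)** The curve $C/k$ has genus $g$. For $i=1,2$, the morphism $\phi_i:C_{\bar k}\to C_i$ has degree $d_i\geq1$ and $C_i$ has genus $g_i$. The map $(\phi_1,\phi_2)$ is birational onto its image, which may have arbitrary singularities.

### Known results

Building on Vojta [Vo] and Song–Tucker [ST], Levin [L1] proved that $C$ has only finitely many points of degree at most $\nu$ if
$$2g-2>\max\Big\{(2g_1-2)d_1+2\nu d_1,\ \ (2g_2-2)d_2+2\nu d_2,\ \ \sum_{i=1}^2\big((2g_i-2)d_i+\nu d_i\big)\Big\}.\tag{1}$$
He showed that equality can hold for $\nu$-covers, so an extension must take these into account. He also proved a version for integral points on affine curves. That case was later settled geometrically in [L2], so we consider only projective curves.

Stronger results are known for special surfaces and mild singularities:

- smooth plane curves (Debarre–Klassen [DK]);
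- smooth ample curves on surfaces of irregularity zero, and certain smooth curves on $E\times\mathbb P^1$ (Smith–Vogt [SV]);
- plane curves with sufficiently few nodes and cusps (Canale et al. [C+]).

To my knowledge, (1) has not been improved in the generality of (S).

For arbitrary curves, the best genus bound I know is due to Kadets and Vogt [KV, Theorems 1.3 and 1.4]. Let $d$ be the least degree in which $C$ has infinitely many points. Then either $C$ is a cover of degree $s\ge2$ of a curve with infinitely many points of degree $d/s$, or
$$g\le\max\Big\{\tfrac{d(d-1)}2+1,\ 3\mu(\mu-1)+\mu(3d-1-6\mu)\Big\},\qquad \mu=\lceil d/2\rceil-1 .$$
This bound is asymptotic to $3d^2/4$. So is their refinement for curves other than those of Debarre and Fahlaoui. The bound $d(d-1)/2+1$ goes back to Abramovich and Harris [AH], whose argument has a gap; see [DF] and [KV, §1.1]. For related results see [KS] and [De].

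### New results

Our main theorem replaces $\nu d_i$ by $\nu(d_i+2)/2$ throughout (1).

**Theorem A.** *In setting (S), let $\nu$ be a positive integer such that*
$$2g-2>\max\Big\{(2g_1-2)d_1+\nu(d_1+2),\ \ (2g_2-2)d_2+\nu(d_2+2),\ \ \sum_{i=1}^2\Big((2g_i-2)d_i+\frac{\nu(d_i+2)}2\Big)\Big\}.\tag{2}$$
*Then $C$ has infinitely many points of degree at most $\nu$ if and only if $C$ is a $\nu$-cover.*

*In that case, let $d$ be the least degree in which $C$ has infinitely many points. All but finitely many closed points of degree $d$ are fibres, over rational points, of $k$-morphisms of degree $d$ to $\mathbb P^1$ or to elliptic curves of positive rank.*

Theorem A implies Levin's finiteness theorem (Remark 6.2). In §7 we give, for every $m\ge66$, an example where (1) holds exactly for $\nu\le m-1$, (2) holds for $\nu\le 2m-4$, and the conclusion of Theorem A fails for $\nu=2m$. In these examples the $\phi_i$ are defined over a quadratic extension of $k$. I do not know the best constant when the $\phi_i$ are required to be defined over $k$.

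Call $Y/k$ a **Debarre–Fahlaoui (DF) curve of degree $e$** (cf. [DF], [KV, §5]) if there are an elliptic curve $E/k$ of positive rank and a $k$-morphism $Y\to\operatorname{Sym}^2E$, birational onto its image, under which the divisors $\{\xi: a\in\xi\}$, $a\in E$, pull back to classes of degree $e$. Such a curve has infinitely many points of degree at most $e$.

**Theorem B.** *Let $C/k$ be any curve and let $d\ge1$. There are finitely many $k$-morphisms of curves $\psi:C\to Y$, possibly of degree one, such that all but finitely many closed points of degree $d$ on $C$ are either fibres of $k$-morphisms $C\to\mathbb P^1$ of degree $d$, or pullbacks $\psi^*y$ of closed points. Each $Y$ has infinitely many points of degree $e=d/\deg\psi$, and*

*(a) $g(Y)\le e(e-1)/2+1$;*

*(b) $g(Y)\le\lfloor e^2/4\rfloor+1$, unless $Y$ is a DF curve of degree $e$.*

Here $d$ need not be minimal. The curves constructed in [DF] have the genus in (a), and the curves of §7 attain (b).

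For $C_1=C_2=\mathbb P^1$ and $m=\max(d_1,d_2)$, condition (1) reads $g-1>(\nu-1)m$. In this case we can triple the range.

**Corollary C.** *Suppose that $k(C)$ is generated by two nonconstant functions of degree at most $m$, or that $C$ is the normalization of a plane curve of degree $m+1$ over $k$. If $g-1>\nu m/3$, then $C$ has infinitely many points of degree at most $\nu$ if and only if it is a $\nu$-cover or a DF curve of degree at most $\nu$.*

Kadets and Vogt give a geometric classification for $d\le5$, and name degree $6$ in genus $11$ as the next open case. Theorem B settles it.

**Corollary D.** *If $C$ has infinitely many points of degree $d\le6$, then either $C_{\bar k}$ has a morphism of degree at most $d$ onto a curve of genus at most one, or $C$ is a DF curve of degree $d$.*

### Method and conventions

As in [AH] and [KV], Faltings' theorem produces a family of divisors parametrized by an abelian variety, and we study the linear systems containing sums of $j$ of these divisors. There are two new ingredients.

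The first is a growth theorem for these systems (Proposition 2.1). It is modelled on the theorems of Kneser and Vosper in additive combinatorics, and its intersection-and-sum argument is borrowed from that subject; see [HLX] and [BSZ] for linear versions. The second is a determinant construction which turns excess ramification into points of smaller degree (Lemma 5.1).

Fix $\bar k\subset\mathbb C$. A complex point of a geometrically irreducible variety over $k$ or $\bar k$ is **generic** if it lies on no proper subvariety defined over $\bar k$. The generic points $x$ of a $k$-variety are conjugate under $\operatorname{Aut}(\mathbb C/k)$, and $\operatorname{Aut}(\mathbb C/k(x))$ surjects onto $\operatorname{Gal}(\bar k/k)$. If $A/k$ is an abelian variety, every algebraic subgroup of $A_{\mathbb C}$ is defined over $\bar k$.

Put $\kappa_X=2g(X)-2$. For a nonconstant morphism $\phi:X\to X'$, let $\rho(\phi)=\kappa_X-(\deg\phi)\kappa_{X'}$ be the degree of its ramification divisor. If $\alpha:X\to Y$ is nonconstant and $(\phi,\alpha)$ is birational onto its image, the Castelnuovo–Severi inequality says
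$$\rho(\phi)\le(\deg\alpha)\,\kappa_Y+2\deg\phi\,\deg\alpha.\tag{3}$$

## 2. A growth theorem on abelian varieties

Let $A=V/\Lambda$ be a complex abelian variety, and let $\Theta_1,\dots,\Theta_n$ be distinct, algebraically equivalent effective divisors on $A$. For $j\ge2$ and $x\in A$, put
$$A^j_x=\{(a_1,\dots,a_j)\in A^j: a_1+\dots+a_j=x\}.$$
Since $\Theta_i-\Theta_{i'}$ lies in $\operatorname{Pic}^0A$, the $n$ divisors $\sum_l\operatorname{pr}_l^*\Theta_i$ on $A^j_x$ are linearly equivalent. They are therefore defined by $n$ sections of one line bundle. Let $c_j$ be the maximum, over $x$, of the dimension of the span of these sections. It is attained for general $x$. Put $c_1=1$.

Call the configuration **homogeneous** if, for each $j$, the value of $c_j$ obtained after omitting $\Theta_i$ is independent of $i$. This holds if $A$ is defined over $k$ and a subgroup of $\operatorname{Aut}(\mathbb C/k)$ permutes the $\Theta_i$ transitively.

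**Proposition 2.1.** *We have $c_j\ge\min(j,n)$ for all $j$. If the configuration is homogeneous, then at least one of the following holds.*

- **(G)** *$c_j\ge\min(2j-1,n)$ for all $j$.*
- **(L)** *$n\geq 3$, and the $\Theta_i$ are linearly equivalent.*
- **(E)** *$n\ge3$, and the supports of the divisors $\Theta_i-\Theta_0$, where $\Theta_0=\min_i\Theta_i$, are distinct cosets of one algebraic subgroup $H\subset A$ of codimension one, possibly disconnected.*

Choose theta functions $\theta_i$ on $V$ with divisors $\Theta_i$, such that $\theta_i/\theta_1$ transforms under $\Lambda$ by a character $\chi_i$. Let $\mathcal M_i$ be the space of meromorphic functions on $V$ transforming by $\chi_i$. It has dimension one over $\mathbb C(A)$.

In this section, a subspace means a $\mathbb C(A)$-subspace of $\mathcal R=\bigoplus_i\mathcal M_i$. A **coordinate subspace** is a sum of some of the $\mathcal M_i$. A subspace is **full** if no coordinate vanishes identically on it.

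For $a$ in $V^\circ=\{\theta_1\cdots\theta_n\ne0\}$, define $T_a:\mathcal R\to\mathcal R$ by
$$(T_at)_i(x)=\theta_i(a)\,t_i(x-a).$$
These are commuting semilinear bijections preserving each $\mathcal M_i$. For a subspace $U$, put
$$NU=\sum_{a\in V^\circ}T_aU.$$
The operation $N$ commutes with sums of subspaces and with each $T_a$.

Let $W_1$ be spanned by $(\theta_i/\theta_1)_i$, and let $W_{j+1}=NW_j$. Then $W_j$ is full, and is spanned by the vectors
$$x\longmapsto\theta_1(a_1)^{-1}\big(\theta_i(a_1)\cdots\theta_i(a_j)\big)_i,\qquad a_1=x-a_2-\dots-a_j,$$
with $a_2,\dots,a_j\in V^\circ$. Comparing minors gives $\dim W_j=c_j$. In the same way, $W_j$ contains $\mathcal M_i$ if and only if omitting $\Theta_i$ lowers $c_j$.

**Lemma 2.2.** *If $U$ is not a coordinate subspace, the set of $(a,b)$ with $T_aU\ne T_bU$ is open and dense in $V^\circ\times V^\circ$. In particular $\dim NU>\dim U$.*

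*Proof.* The condition is the nonvanishing of some minor, so it is open. If the set is not dense, then $T_aU$ is constant for $a$ in some nonempty open set $O$. Whenever $a,b,c,a+b-c\in O$, the subspace $U$ is then stable under $T_c^{-1}T_aT_{a+b-c}^{-1}T_b$. This operator is the constant diagonal matrix with entries
$$f_i=\frac{\theta_i(a)\theta_i(b)}{\theta_i(c)\theta_i(a+b-c)}.$$
As meromorphic functions on $V^3$, the $f_i$ have distinct divisors. So we can choose $a,b,c$ for which the entries are distinct. Then $U$ is a coordinate subspace, a contradiction. ∎

**Lemma 2.3.** *Suppose that $U$ is full, that $NU$ contains no $\mathcal M_i$, and that $\dim NU=\dim U+1$. Then some one-dimensional subspace has the same three properties.*

*Proof.* Suppose $u=\dim U\ge2$. It suffices to lower the dimension by one.

The subspaces $U_i=\{t\in U:t_i=0\}$ have dimension $u-1$. The spaces $U$, $U_i$ and $NU$ are nonzero and contain no $\mathcal M_l$, so none is a coordinate subspace. By Lemma 2.2, choose $a,b$ with $T_aU\ne T_bU$ and $T_aU_i\ne T_bU_i$ for all $i$. Then $T_aU+T_bU=NU$, and
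$$U^-=T_aU\cap T_bU$$
has dimension $u-1$. It is full, because $\dim(T_aU_i\cap T_bU_i)\le u-2$ for each $i$.

We have $NU^-\subset T_aNU\cap T_bNU$, so $NU^-$ contains no $\mathcal M_i$. Moreover $T_aNU+T_bNU=N(NU)$ has dimension at least $u+2$, by Lemma 2.2. Hence
$$\dim NU^-\le 2(u+1)-(u+2)=u.$$
Lemma 2.2, applied to $U^-$, gives equality. ∎

**Lemma 2.4.** *If $n\ge3$ and some full one-dimensional subspace $U$ has $\dim NU=2$, then (L) or (E) holds.*

*Proof.* Let $t$ span $U$, and let $I$ be a set of three indices. A nonzero linear form in the coordinates indexed by $I$ vanishes on $NU$. This gives an identity
$$\sum_{i\in I}\theta_i(a)\,t_i(b)\,w_i(a+b)=0,\tag{4}$$
where $w_i$ is meromorphic and transforms by $\chi_i^{-1}$. By Lemma 2.2, applied to the projection of $U$ to $\mathcal M_i\oplus\mathcal M_j$, the space $NU$ surjects onto any two coordinates. So no $w_i$ is zero.

For $i\in I$ define effective divisors on $A$ by
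$$S_i=\Theta_i-\min_{l\in I}\Theta_l,\qquad P_i=\operatorname{div}t_i-\min_{l\in I}\operatorname{div}t_l,\qquad Q_i=\operatorname{div}w_i-\min_{l\in I}\operatorname{div}w_l.$$
On $A\times A$ put $F_i=\operatorname{pr}_1^*S_i+\operatorname{pr}_2^*P_i+\operatorname{add}^*Q_i$. Pullbacks under two different maps among $\operatorname{pr}_1,\operatorname{pr}_2,\operatorname{add}$ share no component. So no component is common to all three $F_i$.

After removing the common factor locally, (4) says that suitable local equations of the three $F_i$ add up to zero. Therefore:

> A point lying on two of the $F_i$ lies on the third.

In particular no two $F_i$ share a component. The same then holds for the $S_i$, for the $P_i$, and for the $Q_i$.

Thus $\min(\Theta_i,\Theta_j)$ is the same for the three pairs in any triple, and hence for all pairs. So $S_i=\Theta_i-\Theta_0$ is independent of $I$. Likewise $P_i$ is independent of $I$. The $S_i$ are distinct and algebraically equivalent, so they are nonzero. The $P_i$ are algebraically equivalent, so they are all zero or all nonzero.

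If the $P_i$ are zero, then $\theta_it_j/(\theta_jt_i)\in\mathbb C(A)$ has divisor $\Theta_i-\Theta_j$, and (L) holds.

Otherwise, write $I=\{i,j,l\}$ and use the same letters for the supports of our divisors. Take general points $a$ and $b$ of any components of $S_i$ and $P_j$. Then $(a,b)$ lies on $F_i$ and $F_j$, hence on $F_l$. Since $a\notin S_l$ and $b\notin P_l$, we get $a+b\in Q_l$. The same argument applies in the coordinates $(b,a+b)$ and $(a,a+b)$. In terms of the group law, we obtain
$$S_i+P_j\subset Q_l,\qquad Q_l-P_j\subset S_i,\qquad Q_l-S_i\subset P_j.$$
It follows that
$$P_j-P_j\subset\operatorname{Stab}(S_i)\subset S_i-S_i\subset\operatorname{Stab}(P_j)\subset P_j-P_j.$$
So $S_i$ is a coset of $\operatorname{Stab}(P_j)$ whenever $i\ne j$. Since $n\ge3$, all $S_i$ are cosets of the same subgroup. This is (E). ∎

*Proof of Proposition 2.1.* The only full coordinate subspace is $\mathcal R$. So Lemma 2.2 gives $c_{j+1}>c_j$ unless $c_j=n$. This proves the first assertion.

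If (G) fails, then $c_{j+1}=c_j+1<n$ for some $j$, and in particular $n\ge3$. By homogeneity, $W_{j+1}$ contains all of the $\mathcal M_i$ or none of them. As $c_{j+1}<n$, it contains none. Apply Lemma 2.3 to $W_j$, and then Lemma 2.4. ∎

## 3. Primitive families

Let $Y/k$ be a curve and $A/k$ an abelian variety of positive dimension with $A(k)$ Zariski dense. Let $Z\subset Y\times A$ be a divisor that is integral over $k$, dominates both factors, and has degree $e$ over $A$. Write $\Theta_p\subset A$ for its fibre over $p\in Y$. Write $D_a\subset Y$ for its fibre over $a\in A$, when this is finite.

We call $(A,Z)$ a **primitive family of degree $e$** if:

- **(P1)** the morphism $A\to\operatorname{Pic}^eY$ extending $a\mapsto[D_a]$ is injective;
- **(P2)** the morphism $p\mapsto\Theta_p$, from $Y$ to the Hilbert scheme of $A$, is birational onto its image.

We use Faltings' theorem [Fa] in the following form. A geometrically irreducible closed subvariety of an abelian variety over $k$, with Zariski dense $k$-points, is a translate of an abelian subvariety.

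**Proposition 3.1.** *Let $C/k$ be a curve and $d\geq1$. There are finitely many $k$-morphisms $\psi:C\to Y$ such that all but finitely many closed points of degree $d$ are fibres of $k$-morphisms $C\to\mathbb P^1$ of degree $d$, or pullbacks $\psi^*y$ of closed points. Each $Y$ carries a primitive family of degree $e=d/\deg\psi$, has infinitely many points of degree $e$, and satisfies $g(Y)\ge e$.*

*Proof.* A closed point $x$ with $h^0(x)\ge2$ is the polar divisor of a function in $k(C)$. The remaining closed points of degree $d$ inject into $\operatorname{Pic}^d_C(k)$. Let $\Xi$ be their image.

Each geometric component of the Zariski closure of $\Xi$ has dense $k$-points. It is therefore defined over $k$, and is a translate of an abelian subvariety. Let $A$ be a component of positive dimension, with a rational point chosen as origin.

Over the open subset of $A$ where $h^0=1$, the unique effective representatives form a finite flat family of degree $d$. Its fibre at a point of $\Xi$ is the spectrum of a field. Over the local ring of that point the family is thus étale and connected, so its generic fibre is integral. The closure $Z_C\subset C\times A$ of the family is therefore integral. It dominates $C$, since infinitely many closed points occur as fibres.

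The fibres of $Z_C\to C$ define a nonconstant morphism from $C$ to the Hilbert scheme of divisors on $A$. Let $\psi:C\to Y$ be the induced map to the normalization of its image, and let $Z\subset Y\times A$ be the pullback of the universal divisor. Then $Z_C=(\psi\times1)^*Z$. Hence $Z$ is integral, of degree $e=d/\deg\psi$ over $A$.

Property (P2) holds by construction. Property (P1) holds because composition with $\psi^*$ gives the inclusion $A\subset\operatorname{Pic}^dC$.

For $a\in\Xi\cap A$, the corresponding closed point is $\psi^*D_a$. So $D_a$ is a closed point with $h^0(D_a)=1$, and Riemann–Roch gives $g(Y)\ge e$. ∎

Now fix a primitive family. Since $Z$ is integral and dominates both factors, we have two facts.

- For generic $a$, the divisor $D_a$ consists of $e$ distinct generic points, permuted transitively by $\operatorname{Aut}(\mathbb C/k(a))$.
- For generic $p$, the divisor $\Theta_p$ is reduced, and its components are permuted transitively by $\operatorname{Aut}(\mathbb C/k(p))$.

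By (P2), distinct generic points $p$ give distinct divisors $\Theta_p$.

**Lemma 3.2.** *Let $p\in Y(\mathbb C)$ be generic.*

*(i) If $\Theta_p$ is invariant under an algebraic subgroup $H$, then $H=0$.*

*(ii) If $\dim A=1$ and the points of $\Theta_p$ differ by torsion, then $g(Y)\le1$.*

*Proof.* (i) Since $H$ is defined over $\bar k$, the whole divisor $Z$ is $H$-invariant. Apply (P1).

(ii) Here $\Theta_p$ is a translate of a finite set $S\subset A(\bar k)$. The image of $Y$ in the Hilbert scheme is therefore the curve of translates of $S$. By (P2), $A_{\bar k}$ dominates $Y_{\bar k}$. ∎

The morphism in (P1) has the form $a\mapsto L+\iota(a)$, where $\iota:A\to\operatorname{Pic}^0Y$ is an injective homomorphism. For $j\ge0$ put $L_{j,x}=jL+\iota(x)$.

**Lemma 3.3.** *Let $p_1,\dots,p_n$ be distinct generic points of $Y$, and form the numbers $c_j$ for the divisors $\Theta_{p_i}$. For $j\geq 1$ and general $x\in A(\mathbb C)$, the points $p_i$ impose at least $c_j$ independent conditions on $H^0(Y_{\mathbb C},L_{j,x})$.*

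*Proof.* For $j=1$, a general $D_x$ avoids $p_1$. Let $j\ge2$. By the seesaw principle, the divisor $\sum_l(1\times\operatorname{pr}_l)^*Z$ on $Y\times A^j_x$ is defined by an element of $H^0(L_{j,x})\otimes H^0(M)$, for some line bundle $M$ on $A^j_x$. Evaluating at $p_i$ gives a section of $M$ with divisor $\sum_l\operatorname{pr}_l^*\Theta_{p_i}$. These sections span a space of dimension $c_j$. So the evaluation functionals at the $p_i$ have rank at least $c_j$. ∎

## 4. Proof of Theorem B

By Proposition 3.1, it suffices to prove (a) and (b) for a curve $Y$ with a primitive family of degree $e$.

Take $a$ generic and write $D_a=p_1+\dots+p_e$. The divisors $\Theta_{p_i}$ form a homogeneous configuration. Let $b_j=h^1(L_{j,x})$ for general $x$. Then $b_0=g(Y)-1$, and $b_j=0$ for large $j$. Lemma 3.3 and the exact sequence
$$0\to L_{j-1,x-a}\to L_{j,x}\to L_{j,x}|_{D_a}\to0$$
give $b_{j-1}-b_j\le e-c_j$. Hence
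$$g(Y)-1\le\sum_{j\ge1}(e-c_j).$$
Since $c_j\ge\min(j,e)$, this proves (a). For (b), consider the three cases of Proposition 2.1.

**Case (G).** The sum is at most $(e-1)+(e-3)+\dots=\lfloor e^2/4\rfloor$.

**Case (L).** The morphism $\pi:Y\to\operatorname{Pic}A$, $p\mapsto[\Theta_p]$, is nonconstant by (P1) and the seesaw principle. By assumption it sends $D_a$ to a single point $\beta(a)$. The resulting rational map $\beta$ is a translate of a homomorphism of abelian varieties, and its image lies in the curve $\pi(Y)$.

The value $\beta(a)$ determines $D_a$ up to finitely many possibilities, so $\beta$ is finite by (P1). Thus $\dim A=1$, and $\Theta_p\subset\beta^{-1}(\pi(p))$ lies in a coset of a finite group. Lemma 3.2(ii) gives $g(Y)\le1$.

**Case (E).** The subgroup $H$ is determined by the configuration, so it is stable under $\operatorname{Aut}(\mathbb C/k(a))$. Hence it is defined over $k$. The divisor $\Theta_{p_1}$ contains a coset of $H$, and the conjugates of this coset over $k(p_1)$ cover $\Theta_{p_1}$. By Lemma 3.2(i), $H=0$. So $A$ is an elliptic curve.

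All generic points of $A$ are conjugate. So for every generic $a$ and every $p\in D_a$ we have
$$\Theta_p=\Theta_0(a)\sqcup\{x_p(a)\},\qquad\text{where }\ \Theta_0(a)=\bigcap_{q\in D_a}\Theta_q\ni a.$$
For generic $p$, all points of $\Theta_p$ are generic. The map $x_p:\Theta_p\to\Theta_p$ commutes with the transitive action of $\operatorname{Aut}(\mathbb C/k(p))$, so it is bijective.

Suppose that $\Theta_0(a)$ contains a point $b\ne a$. For every $p\in D_a$, the sets $\Theta_0(a)$ and $\Theta_0(b)$ are obtained from $\Theta_p$ by removing different points. Then $\Theta_p=\Theta_0(a)\cup\Theta_0(b)$ is independent of $p\in D_a$, contradicting (P2).

Therefore $\deg\Theta_p=2$. The map $p\mapsto\Theta_p\in\operatorname{Sym}^2A$ exhibits $Y$ as a DF curve of degree $e$. ∎

## 5. A ramification bound

In this section $(A,Z)$ is a primitive family of degree $e$ on $Y$. We assume that **$Y$ has only finitely many points of degree less than $e$**. We write $\Delta_X$ for the diagonal of $X\times X$.

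**Lemma 5.1.** *Let $p,p':\tilde Y\to Y_{\bar k}$ be distinct morphisms of curves over $\bar k$, of the same degree $\mu\geq1$. Suppose that $\Theta_{p(z)}\sim\Theta_{p'(z)}$ for generic $z$. Then*
$$\deg\,(p,p')^*\Delta_Y\le e\mu.$$

*Proof.* Suppose not. We construct infinitely many effective $k$-rational divisors on $Y$ of degree less than $e$.

*Step 1: a determinant defined over $k$.* Replacing $\tilde Y$ by a finite cover multiplies both sides by the same number. So we may assume that $\Omega=\bar k(\tilde Y)$ is Galois over $k(Y)$, embedded by $p$. Its Galois group $G$ acts on $Y(\Omega)$, fixes $p_0=p$, and preserves degrees of divisors on $\tilde Y$. Let $p_1,p_2,\dots$ be the finitely many conjugates of $p'$. Each has degree $\mu$, and each divisor $I_j=(p_0,p_j)^*\Delta_Y$ has degree greater than $e\mu$.

Choose $u_j\in\Omega(A)$ with divisor $\Theta_{p_j}-\Theta_{p_0}$ on $A_\Omega$, taking $u_0=1$. These functions are unique up to $\Omega^*$, so their $\Omega$-span is $G$-stable. Renumber so that $u_0,\dots,u_r$ is a basis of the span. By (P2), $r\ge1$. By Galois descent, the span also has a basis $v_0,\dots,v_r$ in $k(Y\times A)$.

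Let $\mathbf a=(a_0,\dots,a_r)$ range over the $k$-points of a sufficiently small dense open subset of $A^{r+1}$. Then
$$\delta_{\mathbf a}=\det\big(v_j(a_i)\big)\in k(Y)^*,\qquad p^*\delta_{\mathbf a}=c\cdot\det\big(u_j(a_i)\big),$$
where $c\in\Omega^*$ is independent of $\mathbf a$.

*Step 2: its fixed zeros.* Put $Z_j=(p_j\times1)^*Z$. On $\tilde Y\times A$ we have
$$\operatorname{div}u_j=Z_j-Z_0+B_j\times A$$
for some divisor $B_j$ on $\tilde Y$. Both $Z_j$ and $Z_0$ have degree $e\mu$ over $A$, so $\deg B_j=0$. We claim that
$$\operatorname{div}\det\big(u_j(a_i)\big)\ge\sum_{j=1}^r(B_j+I_j)-\sum_{i=0}^rp^*D_{a_i}.\tag{5}$$

Fix $z\in\tilde Y(\bar k)$, with local ring $\mathcal O_z$ and uniformizer $\varpi$. For $j\geq1$, let $\beta_j$ and $\gamma_j$ be the multiplicities of $B_j$ and $I_j$ at $z$. Over $\operatorname{Spec}\mathcal O_z\times A$, the functions $\varpi^{-\beta_j}u_j$ and $1$ are sections of $\mathcal O(Z_0)$, with zero divisors $Z_j$ and $Z_0$.

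These relative Cartier divisors coincide modulo $\varpi^{\gamma_j}$, since $p_j$ and $p_0$ do. So the two sections differ, modulo $\varpi^{\gamma_j}$, by a global unit. As $A$ is proper and geometrically integral, this unit lies in $\mathcal O_z/\varpi^{\gamma_j}$. Thus
$$\varpi^{-\beta_j}u_j=\eta_j+\varpi^{\gamma_j}u_j',$$
with $\eta_j\in\mathcal O_z$ and $u_j'$ a section of $\mathcal O(Z_0)$.

Set $u_0'=1$. Subtracting multiples of the column $j=0$ gives
$$\det\big(u_j(a_i)\big)=\varpi^{\sum_{j\geq1}(\beta_j+\gamma_j)}\det\big(u_j'(a_i)\big).$$
Every entry in row $i$ of the last matrix has order at least $-\operatorname{ord}_zp^*D_{a_i}$. This proves (5).

*Step 3: its moving part.* The divisors $E_{\mathbf a}=\operatorname{div}\delta_{\mathbf a}+\sum_iD_{a_i}$ on $Y$ are $k$-rational, of degree $(r+1)e$. By (5),
$$p^*E_{\mathbf a}\ge\operatorname{div}c+\sum_{j=1}^r(B_j+I_j).$$
The right side is independent of $\mathbf a$ and has degree greater than $re\mu$. So the coefficientwise minimum $E_{\min}$ of all the $E_{\mathbf a}$ exists, is $k$-rational, and has degree greater than $re$.

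The divisors $E_{\mathbf a}-E_{\min}$ are effective and $k$-rational, of degree less than $e$. By (P1) and the density of $A(k)$, they lie in infinitely many linear equivalence classes. This contradicts the assumption on $Y$. ∎

**Proposition 5.2.** *Assume also that $g(Y)\ge2$. Let $\alpha:X\to Y_{\bar k}$ and $\phi:X\to X'$ be nonconstant morphisms of curves over $\bar k$, of degrees $t$ and $n$, with $(\phi,\alpha)$ birational onto its image. Then*
$$\rho(\phi)\le(n+2)\,te.$$

*Proof.* Let $q_1,\dots,q_n$ be the fibre of $\phi$ over a generic point $b$. These points are permuted transitively by $\operatorname{Aut}(\mathbb C/\bar k(b))$. Their images $p_i=\alpha(q_i)$ are distinct and generic. Apply Proposition 2.1 to the homogeneous configuration $\Theta_{p_1},\dots,\Theta_{p_n}$.

**Case (G).** Put $j=\lceil(n+1)/2\rceil$, so that $c_j=n$. Let $\mathcal L=\alpha^*L_{j,x}$ with $x$ general. By Lemma 3.3, the vector bundle $\phi_*\mathcal L$ is generated at $b$ by global sections. So its determinant has a nonzero section. By Riemann–Roch,
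$$0\le\deg\phi_*\mathcal L=jte-\rho(\phi)/2.$$
Since $2j\le n+2$, the bound follows.

**Case (L).** Let $\tilde X\to X'$ be a Galois closure of $\phi$, and view the $q_i$ as the $n$ morphisms $\tilde X\to X$ over $X'$. They have equal degree. The local form $z\mapsto z^\epsilon$ of $\phi$ shows that
$$q_1^*\operatorname{Ram}(\phi)=\sum_{i=2}^n(q_1,q_i)^*\Delta_X\le\sum_{i=2}^n(\alpha q_1,\alpha q_i)^*\Delta_Y.$$
By Lemma 5.1, each term on the right has degree at most $te\deg q_1$. Hence $\rho(\phi)\le(n-1)te$.

**Case (E).** Write $\Theta_{p_i}=\Theta_0+S_i$, where the $S_i$ are distinct cosets of $H$. The divisor $\Theta_0$ is defined over $\bar k(b)$, so $S_i$ is defined over $\bar k(q_i)$. We obtain a morphism $\lambda$ from $X$ to the elliptic curve $A_{\bar k}/H$, with $\lambda(q_i)=S_i$. It separates the $q_i$, so it is nonconstant and $(\phi,\lambda)$ is birational onto its image. By (3),
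$$\rho(\phi)\le2n\deg\lambda.$$

Let $r$ and $w$ be the numbers of components of $\Theta_{p_1}$ and $S_1$. We claim that $\deg\lambda=(w/r)\,te$.

Choose a cover $\tilde X\to X$, of degree $\ell$ say, such that $\bar k(\tilde X)$ is Galois over $k(Y)$ and all components of $\Theta_{p_1}$ are defined over it. The pullback of $Z$ to $\tilde X\times A$ has $r$ components. The Galois group permutes them transitively, so each has degree $\ell te/r$ over $A$. Exactly $w$ of them make up the pullback of the divisor $\{(q,a):\lambda(q)=a+H\}$. That pullback has degree $\ell\deg\lambda$ over $A$, which proves the claim.

If $2w\le r$, we get $\rho(\phi)\le nte$ and are done.

Suppose that $2w>r$. The conjugates of $S_1$ over $k(p_1)$ cover $\Theta_{p_1}$. Each is a coset of a conjugate of $H$, and each shares a component with $S_1$. So all components of $\Theta_{p_1}$ are cosets of the identity component $H^0$. By Lemma 3.2(i), $H^0=0$, and thus $\dim A=1$. The conjugates of $S_1$ are now cosets of finite groups, and they all meet $S_1$. So the points of $\Theta_{p_1}$ differ by torsion. Lemma 3.2(ii) then contradicts $g(Y)\ge2$. ∎

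## 6. Proofs of Theorem A and the corollaries

In setting (S), put
$$\rho_i=\rho(\phi_i),\qquad \sigma=\kappa_C-d_1\kappa_{C_1}-d_2\kappa_{C_2}.$$
Hypothesis (2) says that
$$\rho_1>\nu(d_1+2),\qquad\rho_2>\nu(d_2+2),\qquad\sigma>\tfrac\nu2(d_1+d_2+4).\tag{6}$$

Let $\psi:C\to Y$ have degree $s\geq1$. Let $X_i$ be the curve with function field $\bar k(C_i)\bar k(Y)\subset\bar k(C)$, and let $m_i$ be the degree of $C_{\bar k}\to X_i$. The induced maps $\phi_i':X_i\to C_i$ and $X_i\to Y_{\bar k}$ have degrees $d_i/m_i$ and $s/m_i$, and together they are birational onto their image.

The following lemma is a geometric counterpart of Levin's subadditivity of arithmetic discriminants [L1].

**Lemma 6.1.** *We have*
$$\sigma\le m_1\rho(\phi_1')+m_2\rho(\phi_2')-s\kappa_Y.\tag{7}$$
*Moreover,*
$$\rho_i\le s\kappa_Y+2sd_i\ \text{ if }m_i=1,\qquad\sigma\le s\kappa_Y+s(d_1+d_2)\ \text{ if }m_1,m_2\ge2.\tag{8}$$

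*Proof.* Consider a point of $C$ whose images in $X_1$ and $X_2$ have ramification indices $\epsilon_1$ and $\epsilon_2$ over $Y$. Since $\bar k(C)=\bar k(X_1)\bar k(X_2)$, its own index over $Y$ is $l=\operatorname{lcm}(\epsilon_1,\epsilon_2)$. Now
$$l/\epsilon_1-1\le \epsilon_2-1\le(l/\epsilon_2)(\epsilon_2-1).$$
So the ramification divisor of $C\to X_1$ is at most the pullback of that of $X_2\to Y$. Taking degrees gives
$$\kappa_C-m_1\kappa_{X_1}\le m_2\kappa_{X_2}-s\kappa_Y,$$
which is (7).

By (3), $m_i\rho(\phi_i')\le s\kappa_Y+2sd_i/m_i$. Together with (7), this gives (8). ∎

*Proof of Theorem A.* Let $d$ be the least degree in which $C$ has infinitely many points, and suppose that $d\le\nu$. Let $\psi:C\to Y$ be one of the morphisms of Proposition 3.1, of degree $s$, so that $d=se$.

It suffices to show that $g(Y)\le1$. Indeed, $g(Y)\ge e$ then forces $e=g(Y)=1$. So $Y$ is an elliptic curve of positive rank and $s=d$.

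Suppose that $g(Y)\ge2$. Then $e\ge2$ by Theorem B(a). By the minimality of $d$, the curve $Y$ has only finitely many points of degree less than $e$. Proposition 5.2, applied to $X_i$, gives
$$m_i\rho(\phi_i')\le(d_i/m_i+2)\,d.$$
If some $m_i=1$, this contradicts (6). Otherwise (7) and (8), with $s\le d/2$, give
$$\sigma\le\tfrac d2(d_1+d_2)+4d-s\kappa_Y,\qquad\sigma\le\tfrac d2(d_1+d_2)+s\kappa_Y.$$
Their average is $\sigma\le\frac d2(d_1+d_2+4)$, which again contradicts (6). ∎

**Remark 6.2.** Levin's inequality (1) says that $\rho_i>2\nu d_i$ and $\sigma>\nu(d_1+d_2)$. It forces $d_i\ge2$, so it implies (2). By (8) with $\kappa_Y\le0$, it also prevents $C$ from being a $\nu$-cover. So Theorem A contains Levin's theorem for projective curves.

**Remark 6.3.** Suppose that $C$ has infinitely many points of degree $d$ and is not a $d$-cover. Then Proposition 3.1 supplies at least one $\psi:C\to Y$, and we have $e\le g(Y)\le e(e-1)/2+1$. If $e=1$, then $Y$ is an elliptic curve of positive rank. If $e=2$, then $g(Y)=2$, and the canonical map of $Y$ has degree two onto $\mathbb P^1_k$. In both cases $C$ would be a $d$-cover. Hence $e\ge3$.

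*Proof of Corollary C.* The "if" direction is clear. Conversely, suppose that $C$ has infinitely many points of some degree $d\le\nu$ and is not a $\nu$-cover.

Under either hypothesis, (S) holds with $C_1=C_2=\mathbb P^1$ and $d_i\le m$. For a plane curve, project from two general points of the curve over $\bar k$. Also $C$ has a nonconstant $k$-rational function of degree at most $m+1$, so $\nu\le m$.

Take $\psi:C\to Y$ of degree $s$ as in Remark 6.3. Then $e\ge3$ and $se=d\le m$. Either case of (8) gives
$$g-1\le s(g(Y)-1)+(s-1)m\le m\Big(s-1+\frac{g(Y)-1}e\Big).$$

If $s\ge2$, Theorem B(a) bounds the last bracket by
$$s-1+\frac{e-1}2=\frac{se}3-(e-3)\Big(\frac s3-\frac12\Big)\le\frac d3.$$
If $s=1$ and $C$ is not a DF curve of degree $d$, Theorem B(b) bounds the bracket by $d/4$. Both bounds contradict $g-1>\nu m/3$. ∎

*Proof of Corollary D.* We may assume that $C$ is not a $d$-cover, and take $\psi:C\to Y$ as in Remark 6.3.

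If $Y$ is a DF curve of degree $e\ge4$, then $d\le6$ forces $\deg\psi=1$, and we are done. Otherwise Theorem B gives $g(Y)\le4,5,7,10$ for $e=3,4,5,6$ respectively. In each case the gonality of $Y_{\bar k}$ is at most $\lfloor(g(Y)+3)/2\rfloor\le e$. So the gonality of $C_{\bar k}$ is at most $d$. ∎

## 7. Sharpness

Let $K/k$ be a quadratic extension. Let $E/K$ be an elliptic curve of positive rank that is not isogenous over $\bar k$ to its conjugate $E'$. To obtain one, choose a $j$-invariant that is integral at exactly one of two conjugate primes, and take a quadratic twist of positive rank.

Let $B$ be the Weil restriction of $E$ to $k$, so that $B_{\bar k}=E\times E'$. The two factors $F$ and $F'$ generate the Néron–Severi group. They are the only elliptic subgroups, and Galois exchanges them. So $B$ is simple over $k$, and $B(k)=E(K)$ is Zariski dense. The divisor $\Theta=F+F'$ is defined over $k$.

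Let $C\in|m\Theta|$ be a smooth curve over $k$, with $m\ge66$. Using the two projections, (S) holds with
$$g=m^2+1,\qquad g_1=g_2=1,\qquad d_1=d_2=m.$$
Condition (1) reads $\nu<m$. Condition (2) reads $\nu(m+2)<2m^2$, which holds for $\nu\le2m-4$.

**Proposition 7.1.** *The least degree in which $C$ has infinitely many points is $2m$, and $C$ is not a $2m$-cover. For $d=2m$, each curve $Y$ in Theorem B is $C$ itself, is not a DF curve of degree $2m$, and attains the bound (b).*

We use Reider's method in the form of [SV, Proposition 2.5]. Let $C$ be a smooth ample curve on a smooth complex projective surface. Let $D$ be a divisor on $C$ that moves in a base-point-free pencil and has $\deg D<C^2/4$. Then there is a divisor $M$ on the surface with
$$h^0(M)\ge2,\qquad C\cdot M<C^2/2,\qquad M\cdot(C-M)\le\deg D,\qquad h^0(M|_C-D)>0.$$

*Proof.* We first prove the following.

**Claim.** *Let $R/k$ be a curve of genus at most one. No integral divisor $\Gamma\subset C\times R$ over $k$ dominates both factors and has degree $\ell\le2m$ over $R$.*

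Suppose that $\Gamma$ exists, and let $(x,y)$ be a generic point of $R\times R$. The system $|x+y|$ is base-point-free, so $D=\Gamma_x+\Gamma_y$ moves in a base-point-free pencil. Its degree is at most $4m<C^2/4$.

Take $M\equiv uF+vF'$ as above, and put $w=u+v$. Then $u,v\ge0$ and $2\le w<m$. Also
$$mw-w^2/2\le mw-2uv\le2\ell\le4m.$$
The left side increases with $w$ for $w<m$. Hence $w\le4$ and $\ell\ge m-1>64$. Since $C-M$ is ample, $H^1(M-C)=0$. So some effective $M'\in|M|$ contains $\Gamma_x\cup\Gamma_y$.

Let $G_x$ be the union of the irreducible, possibly singular, curves $G\subset B_{\mathbb C}$ that satisfy $G\cdot\Theta\le4$ and contain more than $16$ points of $\Gamma_x$. Each such $G$ has $G\cdot M'\le16$, so it is a component of $M'$. As $M'$ has at most four components and $\ell>64$, the union $G_x$ is nonempty. By its definition, it is defined over $k(x)$.

No component of $G_x$ is defined over $\bar k$, since it differs from $C$ and contains generic points of $C$. So $G_x$ and its conjugate $G_y$ share no component. Both lie in $M'$, which gives $G_x\cdot\Theta\le2$.

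The class of $G_x$ is Galois-invariant, so it equals $F+F'$. Thus $G_x$ is the translate of $\Theta$ by a unique point of $B(k(x))$. This point defines a nonconstant $k$-morphism $R\to B$. That is impossible, because $B$ is a simple abelian surface over $k$. The claim is proved.

The claim shows that $C$ is not a $2m$-cover. It also shows that $C$ has no $k$-morphism of degree $s$ onto a DF curve of degree $e$ with $se\le2m$: otherwise, pull back the incidence divisor $\{(\xi,a):a\in\xi\}$ and take a component dominating both factors.

The translates of $\Theta$ by $B(k)$ cut out infinitely many points of degree at most $2m$ on $C$. Let $d\le2m$ be any degree in which there are infinitely many points. Take $\psi:C\to Y$ of degree $s$ as in Remark 6.3. Then $e\ge3$, and $Y$ is not a DF curve of degree $e$. So $g(Y)-1\le e^2/4$.

Here $\rho_1=\rho_2=\sigma=2m^2$, and (8) gives
$$m^2\le se^2/4+sm\le m^2/s+sm.$$
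This is false for $2\le s\le2m/3$. Hence $s=1$, and $m^2=g-1\le e^2/4$ forces $d=e=2m$. ∎
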